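\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Graph}{Graph}

\begin{document}

\title[Generalized Lamb models as translations]
{Generalized Lamb models as translations on a Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bertini, Noja and Posilicano
on the Lax-Phillips scattering of a wave field on the half line coupled to
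finitely many oscillators. The motions of the system are parametrized by
one free function on the line. This identifies the energy space with
$H^d(\RE)$, where $d$ is the degree of the polynomial $p$ attached to the
model, and the dynamics with translation. Up to a reflection, the incoming
and outgoing representations are then the differential operators
$p(-\partial)$ and $-p(\partial)$, and the scattering operator and the
Lax-Phillips semigroup can be read off. The proof uses conservation of
energy and the Cauchy problem for an ordinary differential equation with
constant coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the scattering theory of the system
\begin{equation}\label{system}
\begin{split}
&\ddot\phi(t,x)=\phi''(t,x)\,,\qquad x>0\,,\\
&\ddot y(t)=Ly(t)+w\,\phi'(t,0_+)\,,\\
&\theta\phi'(t,0_+)+\phi(t,0_+)=\langle w,y(t)\rangle\,,
\end{split}
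\end{equation}
in which a semi-infinite string $\phi$ is attached to $n$ linear oscillators
$y$. For $n=1$ and $\theta=0$ this is the model of radiation damping due to
Lamb \cite{L}. For the scattering theory of a nonlinear version see
\cite{KM} and references therein.

The systems \eqref{system} were studied, under the name of
\emph{generalized Lamb models}, by Bertini, Noja and Posilicano \cite{BNP}.
Their main theorem (\cite{BNP}, Theorem 6.3) concerns the decomposition
$\phi(t,x)=a(t+x)+b(t-x)$. In the absence of bound states, the map which
sends the initial data to $(a',b')$ extends to a unitary map from the energy
space onto the graph of the Fourier multiplier $-p(i\kappa)/p(-i\kappa)$,
for an explicit polynomial $p$. Their proof first shows that \eqref{system}
is equivalent to a wave equation with a boundary condition of high order. It
then integrates the flux of energy at the origin up to $t=+\infty$. That
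step needs the relaxation of the oscillators, which is deduced from the
absolute continuity of the spectrum.

Here we go in the opposite direction, from the waves to the data. For an
arbitrary function $h$, the field
$$
\phi(t,x)=(p(-\partial)h)(t+x)-(p(\partial)h)(t-x)
$$
solves \eqref{system}, with $y(t)$ a linear combination of derivatives of
$h$ at $t$. Two observations then give the unitarity. If $h$ has compact
support, the oscillators are exactly at rest in the far past, so the energy
is $\|p(-\partial)h'\|_2^2$. Moreover, to prescribe the initial state is to
prescribe an ordinary differential equation for $h'$ on each half line,
together with the Cauchy data at the origin, so every state is reached. No
spectral analysis of the coupled operator, no relaxation result and no
auxiliary boundary value problem is needed.

The idea of describing all motions by a free function comes from control
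theory, where such a function is called a flat output. See \cite{MRFR} for a
string carrying a mass. The closest work we know is that on hyperbolic
controller forms \cite{WR}, \cite{EW}, where the state of a controlled
system of finite length is identified with a piece of the trajectory of the
flat output. What we add is that, on the half line, this identification is
unitary and yields the Lax-Phillips representations. The splitting of the
energy space into two channels and an inner part is the usual one of
Lax-Phillips theory \cite{LP} and of the dilation theory of Adamyan, Arov
and Pavlov (see \cite{BMN} and references therein). We use no theorem from
these theories, and no result of \cite{BNP}.

In Section 2 we define the dynamics, and in Section 3 we reduce it to a
translation (Theorem \ref{translation}). In Section 4 we deduce the main
theorem (Theorem \ref{main}) and the translation representations. The
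statement printed in \cite{BNP} needs two small corrections, a factor $2$
and compatibility conditions for smooth data, which are explained in Remark
\ref{corrections}. In Section 5 we obtain the Lax-Phillips semigroup,
without the Paley-Wiener theorem.

\section{The model and its energy space}

We first fix the notation. We write $\partial$ for the derivative of a
function of one variable, $\|\cdot\|_2$ for $L^2$ norms and $H^m$ for Sobolev
spaces. The space $\cS(\RE_\pm)$ consists of the restrictions of Schwartz
functions to the closed half line. Scalar products are antilinear in the
first argument.

Let $L$ be a symmetric operator on a Hilbert space $\fh$ of dimension
$n\ge1$, and let $w\in\fh$, $\theta\in\RE$. As in \cite{BNP}, Section 6, we
assume that
\begin{equation}\label{cyclic}
w,Lw,\dots,L^{n-1}w\quad\text{span }\fh
\end{equation}
and that
\begin{equation}\label{sign}
\sigma(L)\subset(-\infty,0)\,,\qquad\theta\le0\,.
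\end{equation}
The only other case without bound states, $\max\sigma(L)=0$, is treated in
Remark \ref{zero}. Let $e_1,\dots,e_n$ be an orthonormal basis with
$Le_j=\lambda_je_j$, and write $w=\sum_jw_je_j$. Condition \eqref{cyclic}
says that the $\lambda_j$ are distinct and that no $w_j$ vanishes.

The system \eqref{system} is the abstract wave equation of the operator
$$
A(\phi,y):=(\phi'',Ly+w\,\phi'(0_+))
$$
in $L^2(\RE_+)\oplus\fh$, with domain
$$
D(A):=\{(\phi,y)\in H^2(\RE_+)\oplus\fh\,:\,
\theta\phi'(0_+)+\tau(\phi,y)=0\}\,,
$$
where $\tau(\phi,y):=\phi(0_+)-\langle w,y\rangle$. For $\theta<0$ consider,
on $D(Q):=H^1(\RE_+)\oplus\fh$, the form
$$
Q(\phi,y):=\|\phi'\|_2^2-\langle y,Ly\rangle-\theta|s|^2\,,\qquad
s:=-\tau(\phi,y)/\theta\,.
$$
For $\theta=0$ we restrict $D(Q)$ to $\ker\tau$ and, here and below, omit all
terms and components containing $s$. Note that $s=\phi'(0_+)$ on $D(A)$.

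The form $Q$ is densely defined and nonnegative. It is closed, since its
form norm is equivalent to the norm of $H^1(\RE_+)\oplus\fh$. Testing with
$C_c^\infty(0,\infty)$ shows that $\phi\in H^2(\RE_+)$ on the domain of the
associated self-adjoint operator, and for such $\phi$
\begin{align*}
Q((\psi,v),(\phi,y))={}&-\langle\psi,\phi''\rangle_2
-\langle v,Ly+w\phi'(0_+)\rangle\\
&+\tau(\psi,v)^*\,(s-\phi'(0_+))\,.
\end{align*}
Hence that operator is $-A$. By the standard result on wave equations with a
nonpositive self-adjoint operator (\cite{G}, chapter 2, section 7),
$\left(\begin{smallmatrix}0&1\\A&0\end{smallmatrix}\right)$, with domain
$D(A)\oplus D(Q)$, generates a strongly continuous group on
$\cH_\circ:=D(Q)\oplus L^2(\RE_+)\oplus\fh$ which conserves the energy
$$
\|\Psi\|_E^2:=\tfrac12\left(Q(\phi,y)+\|\dot\phi\|_2^2+\|\dot y\|^2\right),
\qquad\Psi=(\phi,y,\dot\phi,\dot y)\,.
$$
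We denote by $\cH$ the completion of $\cH_\circ$ in this norm and by $U^t$
the resulting unitary group on $\cH$.

We describe a state $\Psi\in\cH_\circ$ by the coordinates $(u_-,\xi,u_+)$,
where
$$
u_\mp(\pm x):=\tfrac12(\dot\phi(x)\pm\phi'(x))\quad(x>0)\,,\qquad
\xi:=(y,\dot y,s)\,.
$$
The vector $\xi$ lies in $\fk:=\fh\oplus\fh\oplus\CO$ (in $\fh\oplus\fh$ if
$\theta=0$), a space of dimension
$$
d:=2n+1\quad\text{if }\theta<0\,,\qquad d:=2n\quad\text{if }\theta=0\,.
$$
With $|\xi|^2:=\frac12(-\langle y,Ly\rangle+\|\dot y\|^2-\theta|s|^2)$ one has
\begin{equation}\label{energy}
\|\Psi\|_E^2=\|u_-\|_2^2+|\xi|^2+\|u_+\|_2^2\,.
\end{equation}
Thus we regard $\cH$ as the closure of $\cH_\circ$ in
$$
\cX:=L^2(\RE_+)\oplus\fk\oplus L^2(\RE_-)\,.
$$

\section{Reduction of the dynamics to a translation}

Define the even polynomials, the second one with values in $\fh$,
$$
q(z):=\prod_{j=1}^n(z^2-\lambda_j)\,,\qquad
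r(z):=\sum_{j=1}^n w_je_j\prod_{i\ne j}(z^2-\lambda_i)\,,
$$
and put
$$
p(z):=(\theta z+1)\,q(z)-z\,\langle w,r(z)\rangle\,.
$$
Then $p$ has real coefficients and degree $d$, and
\begin{equation}\label{identities}
\begin{split}
&(z^2-L)\,r(z)=q(z)\,w\,,\\
&p(-z)+p(z)=2q(z)\,,\\
&p(-z)-p(z)=2z\,(\langle w,r(z)\rangle-\theta q(z))\,.
\end{split}
\end{equation}
By the Cauchy data of a function $g$ we mean
$(g(0),\dots,g^{(d-1)}(0))\in\CO^d$.

\begin{lemma}\label{algebra}
1. Every root of $p$ has positive real part.\par\noindent
2. The vector
$$
\xi(g):=2\,\big(r(\partial)g(0),\,r(\partial)g'(0),\,q(\partial)g(0)\big)
\in\fk
$$
is a bijective linear function of the Cauchy data of $g$.
\end{lemma}

\begin{proof}
1. We have $p(0)=q(0)\ne0$. If $z^2=\lambda_j$, then $r(z)$ is a nonzero
multiple of $e_j$, so $p(z)=-z\langle w,r(z)\rangle\neq0$. At any other point
with $\operatorname{Re}z\le0$ the number
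$$
\frac{p(z)}{q(z)}=1+\theta z-\sum_{j=1}^n\frac{|w_j|^2}{z+|\lambda_j|/z}
$$
has real part at least $1$. (This is the classical argument relating
reactance functions to Hurwitz polynomials.)

2. Write $r(z)=\sum_{k=0}^{n-1}r_kz^{2k}$. We have just seen that the values
of $r$ span $\fh$, so the $r_k$ form a basis. Hence the first two components
of $\xi(g)$ determine $g(0),\dots,g^{(2n-1)}(0)$. The third one, when
present, then determines $g^{(2n)}(0)$. Finally, $\dim\fk=d$.
\end{proof}

\begin{lemma}\label{ode}
1. The operators $p(\pm\partial)$ are isomorphisms of $H^{m+d}(\RE)$ onto
$H^m(\RE)$ and of $\cS(\RE)$ onto itself, and
$\|p(\partial)g\|_2=\|p(-\partial)g\|_2$.\par\noindent
2. For $u\in L^2(\RE_\pm)$, the equation $p(\mp\partial)g=u$ has exactly one
solution $g\in H^d(\RE_\pm)$ with given Cauchy data. If $u\in\cS(\RE_\pm)$,
then $g\in\cS(\RE_\pm)$.
\end{lemma}

\begin{proof}
Part 1 follows by Fourier transform, since $|p(i\kappa)|=|p(-i\kappa)|$ is
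comparable to $(1+|\kappa|)^d$. For part 2, extend $u$ to an element of
$L^2(\RE)$, or of $\cS(\RE)$, and get a particular solution from part 1. Its
Cauchy data are corrected by a unique solution of the homogeneous equation.
This is a combination of functions $x^ke^{\mp zx}$ with $p(z)=0$, and these
belong to $\cS(\RE_\pm)$.
\end{proof}

Now define the bounded operator
$$
J:H^d(\RE)\to\cX\,,\qquad
Jg:=\big(p(-\partial)g|_{\RE_+},\ \xi(g),\ -p(\partial)g|_{\RE_-}\big)\,.
$$
All the results on scattering will be read off from the next theorem.

\begin{theorem}\label{translation}
One has $\cH=\cX$. The operator $J$ is bijective, and
\begin{equation}\label{key}
U^tJg=J\big(g(\cdot+t)\big)\,,\qquad \|Jg\|_E=\|p(\pm\partial)g\|_2\,.
\end{equation}
\end{theorem}

\begin{proof}
An element of $H^d(\RE)$ is a pair of elements of $H^d(\RE_+)$ and
$H^d(\RE_-)$ with the same Cauchy data. So $J$ is a bijection onto $\cX$, by
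the second parts of Lemmas \ref{algebra} and \ref{ode}.

Let $g=h'$ with $h\in C_c^\infty(\RE)$, and put
$$
\phi(t,x):=(p(-\partial)h)(t+x)-(p(\partial)h)(t-x)\,,\qquad
y(t):=2r(\partial)g(t)\,.
$$
By \eqref{identities},
\begin{gather*}
\ddot y(t)-Ly(t)=2q(\partial)g(t)\,w\,,\qquad
\phi'(t,0_+)=2q(\partial)g(t)\,,\\
\phi(t,0_+)=\langle w,y(t)\rangle-2\theta q(\partial)g(t)\,.
\end{gather*}
Thus $(\phi,y)$ is a smooth solution of \eqref{system} with values in $D(A)$.
Its state at time $t$ has the coordinates $J(g(\cdot+t))$. Therefore
$Jg\in\cH_\circ$ and $U^tJg=J(g(\cdot+t))$. For large negative $t$ the support
of $g(\cdot+t)$ lies in $(0,\infty)$, so that
$$
U^tJg=\big(p(-\partial)g(\cdot+t),0,0\big)\,.
$$
Conservation of energy gives $\|Jg\|_E=\|p(-\partial)g\|_2$.

The functions $g$ just considered are the test functions with zero integral.
They are dense in $H^d(\RE)$, since
$f-\varepsilon f(\varepsilon\,\cdot)\to f$ as $\varepsilon\downarrow0$ for
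every test function $f$. By continuity, $\cX=JH^d(\RE)\subset\cH$ and
\eqref{key} holds for all $g$.
\end{proof}

\begin{example}
In Lamb's model, with mass $M$, spring constant $K$ and tension $T$, one has
$r=w$ and $p(z)=z^2-(T/M)z+K/M$. Up to a constant factor, $g$ is the
trajectory of the mass. The theorem says that each function in $H^2(\RE)$ is
the trajectory of the mass in exactly one motion of finite energy.
\end{example}

\section{Lax-Phillips scattering}

We recall the objects in terms of which the main theorem of \cite{BNP} is
stated. Let
$$
p_1(z):=\theta z+1\,,\qquad
p_{k+1}(z):=z^2p_k(z)-\langle w,L^{k-1}w\rangle z\,.
$$
Note that $\deg p_k\le d-2$ for $k\le n$. The definition of $p$ and the first
line of \eqref{identities} give, by induction,
\begin{equation}\label{pk}
q(z)\,p_{k}(z)=z^{2k-2}p(z)+z\,\langle w,L^{k-1}r(z)\rangle\,,\qquad k\ge1\,.
\end{equation}
If $\det(\lambda-L)=\sum_{k=0}^nc_k\lambda^k$, then \eqref{pk} and the
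Cayley-Hamilton theorem give $p=\sum_kc_kp_{k+1}$. So $p$ is the polynomial
of \cite{BNP}, where the $c_k$ are written by means of an inverse Vandermonde
matrix.

Let $\cD$ be the space of states with $\phi,\dot\phi\in\cS(\RE_+)$ and, for
$k=1,\dots,n$,
\begin{equation}\label{D}
\langle w,L^{k-1}y\rangle=p_k(\partial)\phi(0_+)\,,\qquad
\langle w,L^{k-1}\dot y\rangle=p_k(\partial)\dot\phi(0_+)\,.
\end{equation}
By \eqref{cyclic} each pair $\phi,\dot\phi$ comes from exactly one such
state, and the case $k=1$ shows that $(\phi,y)\in D(A)$. Let
$\cD_\infty\subset\cD$ be defined by the compatibility conditions
\begin{equation}\label{compatible}
\partial^{2m}p(\partial)\phi(0_+)=\partial^{2m}p(\partial)\dot\phi(0_+)=0\,,
\qquad m\ge0\,.
\end{equation}
For $\Psi\in\cD$ there are unique $a\in\cS(\RE_+)$ and $b\in\cS(\RE_-)$,
namely the decaying primitives of $u_-$ and $u_+$, such that
\begin{equation}\label{ab}
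\phi(x)=a(x)+b(-x)\,,\quad\dot\phi(x)=a'(x)+b'(-x)\,,\qquad x\ge0\,.
\end{equation}
Continue $a$ and $b$ to the whole line, keeping their Cauchy data, by solving
\begin{equation}\label{reflection}
p(\partial)a+p(-\partial)b=0
\end{equation}
for $a$ on $\RE_-$ and for $b$ on $\RE_+$. By Lemma \ref{ode}, $a$ and $b$
belong to $H^d(\RE)$ and are of Schwartz class on each half line. Put
$$
I_\circ\Psi:=(a',b')\,.
$$
Finally, let $\cS_0(\RE)$ be the space of Schwartz functions with zero
integral, let $S_p$ be the unitary Fourier multiplier
$-p(i\kappa)/p(-i\kappa)$ on $L^2(\RE)$, and let
$$
\cF:=\{(f_-,f_+)\in\cS_0(\RE)^2\,:\,p(\partial)f_-+p(-\partial)f_+=0\}\,.
$$
This is the graph of $S_p$ restricted to $\cS_0(\RE)$. We give $\Graph(S_p)$
the norm whose square is $\frac12(\|f_-\|_2^2+\|f_+\|_2^2)$.

\begin{theorem}\label{main}
The map $I_\circ$ is injective on $\cD$ and extends to a unitary map
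$$
I\equiv(I^-,I^+):\cH\to\Graph(S_p)\,,
$$
given by
\begin{equation}\label{I}
IJg=\big(p(-\partial)g,\,-p(\partial)g\big)\,,\qquad g\in H^d(\RE)\,.
\end{equation}
It restricts to a bijection of $\cD_\infty$ onto $\cF$. The space
$\cD_\infty$ is dense in $\cH$ and invariant under $U^t$.
\end{theorem}

\begin{proof}
By Theorem \ref{translation} and Lemma \ref{ode}, formula \eqref{I} defines a
unitary map of $\cH$ onto $\Graph(S_p)$. It remains to compare it with the
definitions above.

1. \emph{$I=I_\circ$ on $\cD$.} Given $\Psi\in\cD$, put
$h:=p(-\partial)^{-1}a\in H^{2d}(\RE)$. By \eqref{reflection},
$b=-p(\partial)h$, so $I_\circ\Psi=IJh'$. We must check that $Jh'=\Psi$. The
coordinates $u_\pm$ agree by \eqref{ab}. From \eqref{pk} and
$p(-z)+p(z)=2q(z)$ we get
$$
p_k(z)p(-z)-p_k(-z)p(z)=2z\,\langle w,L^{k-1}r(z)\rangle\,,
$$
and hence
$$
p_k(\partial)a+p_k(-\partial)b=\langle w,L^{k-1}\,2r(\partial)h'\rangle\,.
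$$
For $k\le n$ each term is of class $C^1$. Evaluate this identity and its
derivative at $0$. By \eqref{ab} and \eqref{D} we find
$y=2r(\partial)h'(0)$ and $\dot y=2r(\partial)h''(0)$. Also
$s=\phi'(0_+)=a'(0)-b'(0)=2q(\partial)h'(0)$. Thus $\xi=\xi(h')$.

2. \emph{$I_\circ\cD_\infty=\cF$.} If $(f_-,f_+)\in\cF$, then
$a(x):=-\int_x^\infty f_-$ and $b(x):=\int_{-\infty}^xf_+$ solve
\eqref{reflection}, and \eqref{ab} defines a state $\Psi\in\cD$ with
$I_\circ\Psi=(f_-,f_+)$. So $\cF\subset I_\circ\cD$.

For any $\Psi\in\cD$, we have $I_\circ\Psi\in\cF$ exactly when $a$ and $b$ are
smooth at $0$. By \eqref{ab}, the numbers appearing in \eqref{compatible} are
$$
\delta_l:=\partial^lp(\partial)a(0_+)+\partial^lp(-\partial)b(0_-)\,,\qquad
l\ge0\,.
$$
By \eqref{reflection}, $\delta_l$ is the jump at $0$ of
$\partial^lp(\partial)a$, and also of $-\partial^lp(-\partial)b$. Since
$a,b\in C^{d-1}$ and $\deg p=d$, induction on $l$ shows that all the
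$\delta_l$ vanish exactly when $a$ and $b$ are smooth at $0$.

The last assertion follows, because $\cF$ is dense in $\Graph(S_p)$ and
invariant under translations.
\end{proof}

\begin{remark}\label{corrections}
The statement differs from the printed one in two points, and both changes
are necessary. First, \cite{BNP} asserts that $I_\circ$ maps all of $\cD$ to
$\cF$. But a state of $\cD$ with $\phi(x)=x^d$ near $0$ violates
\eqref{compatible}, so its waves are not smooth. The theorem shows that $I$
nevertheless extends $I_\circ$ from the whole of $\cD$. Second, the factor
$\frac12$ in the norm of the graph is absent in \cite{BNP}. It is needed
because, by \eqref{key}, each of the two waves carries the whole energy.
\end{remark}

Define $(R^\pm\Psi)(x):=(I^\pm\Psi)(-x)$ and $T^tf(x):=f(x-t)$. Let $\cH^\pm$
be the closure of the set of those $\Psi\in\cD$ for which $R^\pm\Psi$ belongs
to $\cS_0(\RE)$ and vanishes on $\RE_\mp$. The next statement contains
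Theorems 6.4 and 6.5 of \cite{BNP}.

\begin{theorem}\label{representations}
The maps $R^\pm:\cH\to L^2(\RE)$ are unitary, and
$$
R^\pm U^t=T^tR^\pm\,,\qquad R^\pm\cH^\pm=L^2(\RE_\pm)\,,\qquad
R^+(R^-)^{-1}=S_p^*\,.
$$
The spaces $U^t\cH^-$ increase with $t$, the spaces $U^t\cH^+$ decrease, and
each family has trivial intersection and dense union. Moreover $\cH^-$ and
$\cH^+$ are the first and the third summand of $\cX$.
\end{theorem}

\begin{proof}
Unitarity and the first identity follow from \eqref{key} and \eqref{I}.
Conjugation by the reflection changes $\kappa$ into $-\kappa$, hence $S_p$
into $S_p^*$, which gives the third identity. The second holds because
$R^\pm\cD\supset\cS_0(\RE)$, and test functions on $\RE_\pm$ with zero
integral are dense in $L^2(\RE_\pm)$. Thus
$R^\pm U^t\cH^\pm=L^2(t+\RE_\pm)$, which gives the assertions on the two
families. Finally, $I^\pm\Psi$ equals $u_\pm$ on $\RE_\mp$ and has norm
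$\|\Psi\|_E$. By \eqref{energy} it vanishes on $\RE_\pm$ if and only if
$\xi=0$ and $u_\mp=0$.
\end{proof}

\section{The Lax-Phillips semigroup}

Let $P$ be the orthogonal projection onto
$\cK:=\cH\ominus(\cH^-\oplus\cH^+)$, and let $Z^t:=PU^t|_{\cK}$ for $t\ge0$.
Denote by $z_j$ the distinct roots of $p$ and by $\nu_j$ their
multiplicities, and put
$$
\psi_{kj}(x):=x^ke^{z_jx}\chi_{\RE_-}(x)\,,\qquad 0\le k<\nu_j\,.
$$
We now recover Theorem 7.1 of \cite{BNP}.

\begin{theorem}\label{semigroup}
One has $\dim\cK=\deg p$, and the vectors $\Psi_{kj}:=(R^+)^{-1}\psi_{kj}$
form a basis of $\cK$. Moreover $Z^t=e^{-tB}$, where
$$
B\Psi_{kj}=z_j\Psi_{kj}+k\Psi_{k-1,j}\,.
$$
In particular $\sigma(B)$ is the set of roots of $p$.
\end{theorem}

\begin{proof}
By Theorem \ref{representations}, $\cK=\fk$, which has dimension $d$. If
$Jg\in\cK$, then $p(\partial)g=0$ on $\RE_-$ and $p(-\partial)g=0$ on $\RE_+$.
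Hence $F(x):=(R^+Jg)(x)=-(p(\partial)g)(-x)$ vanishes on $\RE_+$ and solves
$p(\partial)F=0$ on $\RE_-$. So $R^+\cK$ is contained in the span of the $d$
functions $\psi_{kj}$, and equals it by dimension.

For $F$ in this span and $t\ge0$, the function $\chi_{\RE_-}T^tF$ is again in
the span, while $\chi_{\RE_+}T^tF\in R^+\cH^+$. Thus $Z^t$ acts as
$F\mapsto\chi_{\RE_-}T^tF$, and $B$ acts as $\partial$ on $\RE_-$.
\end{proof}

\begin{remark}\label{zero}
In \cite{BNP} condition \eqref{sign} is presented as a reformulation of
$\sigma_{pp}(A)=\emptyset$. The latter allows one more case. For $\mu>0$ with
$\mu^2\notin\sigma(L)$, the vector $(e^{-\mu x},-\mu(\mu^2-L)^{-1}w)$ is an
eigenvector of $A$ whenever
$$
\frac1\mu+\sum_{j=1}^n\frac{|w_j|^2}{\mu^2-\lambda_j}=\theta\,.
$$
The left side takes all real values if some $\lambda_j$ is positive, and all
positive values otherwise. So $\sigma_{pp}(A)=\emptyset$ forces $L\le0$ and
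$\theta\le0$, and the case left is that of one zero eigenvalue, say
$\lambda_1=0$. It is handled by cancelling a factor $z$.

Indeed, now $p(z)=z\tilde p(z)$ with $\tilde p(0)=-\langle w,r(0)\rangle\ne0$.
The proof of Lemma \ref{algebra} puts the roots of $\tilde p$ in the open
right half plane, so Lemma \ref{ode} holds for $\tilde p$ and $d-1$. In $\fk$
the component $y$ has to be taken modulo $\ker L=\CO\,r(0)$. Since $q(0)=0$,
the vector $Jg=:\tilde J\gamma$ depends only on $\gamma=g'$, and $\xi(g)$ is a
bijective function of $\gamma(0),\dots,\gamma^{(d-2)}(0)$. The proof of
Theorem \ref{translation}, with the dense set of functions $\gamma=h''$,
shows that $\tilde J:H^{d-1}(\RE)\to\cH$ is bijective, that it intertwines
translations with $U^t$, and that
$$
I\tilde J\gamma:=-\big(\tilde p(-\partial)\gamma,\,
\tilde p(\partial)\gamma\big)
$$
is unitary onto $\Graph(S_p)$.

For $\Psi\in\cD$, equation \eqref{reflection} reads
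$\tilde p(\partial)a'=\tilde p(-\partial)b'$. Hence $a',b'\in H^{d-1}(\RE)$
and $(a',b')=I\tilde J\gamma$ with $\gamma\in H^{2d-2}(\RE)$. If $h''=\gamma$,
then $a-p(-\partial)h$ and $b+p(\partial)h$ are constants. Adding a multiple
of $x$ to $h$ makes them opposite, so that they cancel in \eqref{ab}. Step 1
of the proof of Theorem \ref{main} then gives $\tilde J\gamma=\Psi$. Step 2
applies with no condition on the integrals of $f_\pm$, since
\eqref{reflection} involves only $a'$ and $b'$.

Thus in this case Theorem \ref{main} holds with $\cS(\RE)$ in place of
$\cS_0(\RE)$ in the definition of $\cF$. Theorem \ref{representations} holds
unchanged, and Theorem \ref{semigroup} holds with $\tilde p$ in place of $p$,
by the same proofs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMN} J. Behrndt, M. M. Malamud, H. Neidhardt: Finite rank
perturbations, scattering matrices and inverse problems. arXiv:0902.3568.

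\bibitem{BNP} M. Bertini, D. Noja, A. Posilicano: Dynamics and Lax-Phillips
scattering for generalized Lamb models. \emph{J. Phys. A} \textbf{39} (2006).
Statements are numbered as in arXiv:math-ph/0609017.

\bibitem{EW} S. Ecklebe, F. Woittennek: On the controller form for linear
hyperbolic MIMO systems with dynamic boundary conditions. arXiv:2511.13546.

\bibitem{G} J. A. Goldstein: \emph{Semigroups of Linear Operators and
Applications}. Oxford University Press, 1985.

\bibitem{KM} A. I. Komech, A. E. Merzon: On asymptotic completeness of
scattering in the nonlinear Lamb system, II. arXiv:1205.5850.

\bibitem{L} H. Lamb: On a peculiarity of the wave-system due to the free
vibrations of a nucleus in an extended medium. \emph{Proc. London Math. Soc.}
\textbf{32} (1900), 208--211.

\bibitem{LP} P. D. Lax, R. S. Phillips: \emph{Scattering Theory}. Academic
Press, 1967.

\bibitem{MRFR} H. Mounier, J. Rudolph, M. Fliess, P. Rouchon: Tracking
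control of a vibrating string with an interior mass viewed as delay system.
\emph{ESAIM Control Optim. Calc. Var.} \textbf{3} (1998), 315--321.

\bibitem{WR} F. Woittennek, J. Rudolph: Controller canonical forms and
flatness based state feedback for 1D hyperbolic systems. \emph{IFAC
Proceedings Volumes} \textbf{45} (2012).

\end{thebibliography}

\end{document}
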